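# The boxicity of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiga, Chandran and Sivadasan proved that $G(n,p)$ has boxicity $\Omega(np(1-p))$. We prove that, with high probability,
$$\operatorname{box}(G(n,p))=(1+o(1))\,\frac{3np\log n}{2\pi^2+6p\log n}$$
whenever $p\ge n^{-1/2}$ and $n(1-p)\to\infty$. For constant $p$ we also find the second term: almost all graphs have boxicity $n/2-(1.2420\ldots+o(1))\,n/\log n$. We determine the order of magnitude at the remaining densities, and show that random $d$-regular graphs have boxicity $\Theta(d\log d)$. The method also gives sharp asymptotics for the dimension of random bipartite posets.

## 1. Introduction

The *boxicity* $\operatorname{box}(G)$ is the least $b$ such that $G$ is the intersection graph of axis-parallel boxes in $\mathbb R^b$. Throughout, $q=1-p$ and $d=np$. Logarithms are natural, and "whp" means with probability tending to $1$ as $n\to\infty$.

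The random bipartite poset $\mathcal P(n,p)$ has $n$ lower and $n$ upper elements. Each lower element lies below each upper element independently with probability $p$. Its *dimension* is the least number of linear extensions whose intersection is the poset.

### Previous results

Adiga, Chandran and Sivadasan [3] proved that whp $\operatorname{box}(G(n,p))=\Omega(npq)$ when $q\ge 40\log n/n^2$. They also proved the bound $\Omega(d/\log d)$ for random $d$-regular graphs with $d$ fixed.

Stronger bounds follow from poset dimension, whose relation to boxicity was established by Adiga, Bhowmick and Chandran [1]. Erdős, Kierstead and Trotter [7] proved that whp
$$\dim\mathcal P(n,p)>\frac{\delta d\log d}{1+\delta p\log d}\qquad\text{for}\qquad \frac{\log^{1+\varepsilon}n}{n}<p<1-n^{-1+\varepsilon},$$
where $\delta=\delta(\varepsilon)>0$. In this range it follows that $\operatorname{box}(G(n,p))=\Omega(\min\{d\log d,n\})$. Matching upper bounds, up to a constant factor, follow from Roberts' bound $n/2$ [12] and from the recent bound $O(\Delta\log\Delta)$ for maximum degree $\Delta$, due to Groenland, Montgomery, Nenadov and Sauermann [11].

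These results leave the following gaps.

* They do not give the leading constant. For example, they place $\operatorname{box}(G(n,1/2))$ between $(1/4-o(1))n$ and $n/2$.
* For $d\le\log n$, and for random regular graphs of fixed degree, the best lower bound I know of is $\Omega(d)$; see [3] and the counting argument of Esperet and Lichev [8]. For posets with $2\le d\le\log^2n$, Gao and Kumar [10] proved that the dimension is $\Omega(d/\log d)$ and $O(d\log^2d)$.
* Biró, Hamburger, Kierstead, Pór, Trotter and Wang [4] sharpened [7] for $p\ge1/2$. Their bounds place $n-\dim\mathcal P(n,1/2)$ between $0.621\,n/\log n$ and $(12+o(1))\,n/\log n$.

### New results

Define
$$\Phi=\Phi(p)=\sum_{j\ge1}-\log(1-q^j).$$

**Theorem 1.**

(a) Fix $p_0<1$. If $n^{-1/2}\le p\le p_0$, then whp
$$\operatorname{box}(G(n,p))=\frac{n}{2+(4+o(1))\,\Phi(p)/\log n}.$$
In particular, for constant $p$ the boxicity is $n/2-(\Phi(p)+o(1))\,n/\log n$. Here $\Phi(1/2)=1.2420\ldots$

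(b) If $p\ge n^{-1/2}$ and $nq\to\infty$, then whp
$$\operatorname{box}(G(n,p))=(1+o(1))\,\frac{3np\log n}{2\pi^2+6p\log n}.$$

**Theorem 2.**

(a) For every $\varepsilon>0$ there is $d_0$ such that, if $d_0\le d\le\sqrt n$, then whp
$$\operatorname{box}(G(n,p))\ge(3/\pi^2-\varepsilon)\,d\log d.$$
The same bound holds for a uniformly random $d$-regular graph with fixed $d\ge d_0$.

(b) If $d\ge2$ and $n^2q\to\infty$, then whp
$$\operatorname{box}(G(n,p))=\Theta\bigl(\min\{d\log d,\ n,\ n^2q\}\bigr).$$
For fixed $d\ge3$, a random $d$-regular graph whp has boxicity $\Theta(d\log d)$. The implied constants are absolute.

**Theorem 3.** Fix $p_0<1$. If $n^{-1/2}\le p\le p_0$, then whp
$$\dim\mathcal P(n,p)=\frac{n}{1+(2+o(1))\,\Phi(p)/\log n}.$$
In particular, $n-\dim\mathcal P(n,1/2)=(2.4841\ldots+o(1))\,n/\log n$. If $2\le d\le\sqrt n$, then whp $\dim\mathcal P(n,p)=\Theta(d\log d)$.

We do not determine the leading constant for $p<n^{-1/2}$. By Theorem 2(b), the formula in Theorem 1(b) fails for $d=n^\alpha$ when $\alpha>0$ is small enough.

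### Outline

The following heuristic explains the formula. Each of $b$ coordinates gives two lists of vertices, read inwards from the two ends of the line. The first vertex of a list can be separated from all its non-neighbours. A vertex with $j$ predecessors can be separated from about a $q^j$ fraction of them.

If the later positions are shared evenly among the $n-2b$ vertices that are never first, a non-edge remains unseparated with probability about $\exp(-4b\Phi/(n-2b))$. The threshold turns out to be where this equals $1/n$.

Truncating the orders and taking a union bound over the resulting short lists is an idea of Erdős, Kierstead and Trotter [7]. The Euler product $e^{-\Phi}$ already appears in an upper bound of [4]. Our main additional ingredients are:

* a large-deviation estimate that uses both ends of a non-edge (Lemma 5);
* a grouping of lists into blocks, which makes the union bound work for bounded $d$;
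* a balanced random construction attaining the lower bound (Section 4).

## 2. Tools

An interval supergraph of $G$ *separates* a non-edge if the two corresponding intervals are disjoint. The boxicity is the least number of interval supergraphs that together separate all non-edges [12]. It is monotone under taking induced subgraphs. The non-edges inside a set $Y$ can be separated using $\operatorname{box}(G[Y])$ interval supergraphs of $G$, by giving all other vertices very long intervals.

We use these known facts.

* **(B1)** An $n$-vertex graph has boxicity at most $n/2$ [12]. An outerplanar graph has boxicity at most $2$ [13].
* **(B2)** A $k$-degenerate graph on $n\ge2$ vertices has boxicity at most $(k+2)\lceil2e\log n\rceil$ [2].
* **(B3)** A graph with maximum degree at most $\Delta$, where $\Delta\ge2$, has boxicity $O(\Delta\log\Delta)$ [11].
* **(B4)** Given a partition of the vertices into two parts, turning one or both parts into cliques at most doubles the boxicity; see [3, Section 3].

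Besides the Chernoff and Harris inequalities, we use the following.

* **(P1)** If $X$ is binomial and $t\ge6\,\mathbb EX$, then $\Pr(X\ge t)\le2^{-t}$.
* **(P2)** (Finner [9].) Let $g_1,g_2,\ldots$ be finitely many non-negative functions of independent random variables. If each variable is used by at most $K\ge1$ of the functions, then $\mathbb E\prod_i g_i\le\prod_i(\mathbb Eg_i^K)^{1/K}$.
* **(P3)** (Boucheron, Lugosi and Massart [6].) Let $\mathcal F$ be a non-empty family of subsets of a finite set, closed under taking subsets. Let $I$ be a random subset whose elements are chosen independently, and let $F$ be the largest size of a member of $\mathcal F$ contained in $I$. Then $\Pr(F\le\mathbb EF-t)\le\exp(-t^2/(2\mathbb EF))$ for $t>0$.

Expanding the logarithms and using $q^{-a}-1\ge a(q^{-1}-1)$ gives
$$\Phi=\sum_{a\ge1}\frac{q^a}{a(1-q^a)},\qquad \frac{q^a}{a(1-q^a)}\le\frac{q}{a^2p}.\tag{1}$$
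Hence, using dominated convergence for the limit,
$$\frac qp\le\Phi\le\frac{\pi^2q}{6p},\qquad \lim_{p\to0}p\,\Phi(p)=\frac{\pi^2}6.\tag{2}$$

## 3. The lower bound

Put $L=\log d$ and $\Lambda=\log\min\{qn,(qd)^2\}$.

**Proposition 4.** For every $\varepsilon\in(0,1)$ there is $d_0$ such that, if $d\ge d_0$ and $q\ge d^{-0.9}$, then whp
$$\operatorname{box}(G(n,p))>\frac{(1-L^{-2})\,n}{2+4\Phi/((1-\varepsilon)\Lambda)}.\tag{3}$$
For fixed $d\ge d_0$, the same bound, with $p=d/n$, holds whp for a random $d$-regular graph.

### 3.1. A large-deviation lemma

**Lemma 5.** Let $U,W,Z$ be disjoint vertex sets with $|U|=|W|=m$, and let $K\ge1$. For $v\in U\cup W$, let $D_v\subseteq Z$ have size at most $K$. Suppose each $z\in Z$ lies in at most $K$ of the sets $D_v$.

Suppose that all pairs $uw$, $uz$ with $z\in D_w$, and $wz$ with $z\in D_u$, where $u\in U$ and $w\in W$, are edges independently with probability $p$.

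For each $(x,v)\in(U\times W)\cup(W\times U)$, let $E(x,v)$ be an event of probability at least $\rho$ that is determined by the pairs $xz$ with $z\in D_v$. Assume $m\rho\ge64$, and put $\kappa=\lceil6K\rho+\log_2(2K)\rceil$.

Then, except with probability at most
$$\exp\left(-\frac{m^2\rho}{64K}\right)+\exp\left(-\frac{qm^2\rho^2}{8\kappa}\right),\tag{4}$$
there is a non-edge $uw$, with $u\in U$ and $w\in W$, for which both $E(u,w)$ and $E(w,u)$ hold.

*Proof.* Intersect each event with its own independent coin toss, so that every event has probability exactly $\rho$. It suffices to prove the lemma for these smaller events.

For $u\in U$, let $I_u=\{w\in W:E(w,u)\text{ holds}\}$. For fixed $u$, this set contains each $w$ independently with probability $\rho$. Call $J\subseteq W$ *thin* if each $z$ lies in at most $\kappa$ of the sets $D_w$ with $w\in J$. Let $F_u$ be the largest size of a thin subset of $I_u$.

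Call $w\in I_u$ *overloaded* if some $z\in D_w$ lies in at least $\kappa$ sets $D_{w'}$ with $w'\in I_u\setminus\{w\}$. Given $w\in I_u$, this has probability at most $K2^{-\kappa}\le1/2$, by (P1). The elements that are not overloaded form a thin set. Hence $\mathbb EF_u\ge m\rho/2$.

Call $u$ *bad* if $F_u<m\rho/4$. By (P3),
$$\Pr(u\text{ is bad})\le\beta:=e^{-m\rho/16}.$$
Whether $u$ is bad depends only on its coins and on the pairs $wz$ with $w\in W$ and $z\in D_u$. Each of these variables is used by at most $K$ vertices $u$.

Apply (P2) with $g_u=\beta^{-1/K}$ when $u$ is bad and $g_u=1$ otherwise. Since $\mathbb Eg_u^K\le2$, Markov's inequality gives
$$\Pr(\text{at least }m/2\text{ vertices are bad})\le(4\beta)^{m/(2K)}\le\exp\left(-\frac{m^2\rho}{64K}\right).$$

Now condition on all pairs between $W$ and $Z$ and on the coins of all events $E(w,u)$. Suppose fewer than $m/2$ vertices are bad. For each $u$ that is not bad, fix a thin set $J_u\subseteq I_u$ of size at least $m\rho/4$.

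Consider the events "$E(u,w)$ holds and $uw$ is a non-edge", for $w\in J_u$. There are at least $m^2\rho/8$ of them. They depend only on unexposed variables, and each has probability $q\rho$. By thinness, each variable is used by at most $\kappa$ of them. Applying (P2) to the indicators of their complements shows that none occurs with probability at most $(1-q\rho)^{m^2\rho/(8\kappa)}$. This proves (4). ∎

### 3.2. Encoding a box representation

Assume the hypotheses of Proposition 4, with $d$ sufficiently large in terms of $\varepsilon$. Then $L/10\le\Lambda\le2L$. Let $b$ be the integer part of the right side of (3).

We have $b\le dL$. Indeed, for $p\le1/2$, (2) gives $b\le n\Lambda/(4\Phi)\le dL$. For $p>1/2$ we have $b\le n/2\le d$.

Set
$$h=\lceil4L/p\rceil,\qquad s=\lceil1/(pL^4)\rceil.$$
Then
$$s\le h\le5L/p,\qquad 2bh\le10nL^2,\qquad 2b(s-1)\le2n/L^3.\tag{5}$$

A *scheme* on the vertex set $V$ consists of a set $X\subseteq V$ with $|X|\le10n/L^3$, together with $2b$ *lists*, subject to these rules:

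* Each list is a sequence of disjoint subsets of $V\setminus X$, called *blocks*, of total size at most $h$.
* Every block has size $s$, except that the last block of a list may be smaller.
* Each vertex occurs in at most $L^5$ lists.

If $v$ occurs in list $i$, let $P_i(v)$ be the union of the blocks preceding the block of $v$. We call these the *predecessor sets* of $v$. A graph *fits* the scheme if, for every non-edge with both ends outside $X$, one end has no neighbour in some predecessor set of the other end.

**Lemma 6.** Suppose $G$ has an edge between every two disjoint $h$-sets. If $\operatorname{box}(G)\le b$, then $G$ fits a scheme.

*Proof.* For each of the $b$ coordinates, form two sequences. The first consists of the first $h$ vertices in increasing order of right endpoint. The second consists of the first $h$ vertices in decreasing order of left endpoint. Break ties arbitrarily.

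Let $uv$ be a non-edge, and take a coordinate in which the interval of $v$, say, lies strictly left of that of $u$. Let $A$ be the set of vertices whose right endpoint is at most that of $v$. Let $B$ be the set of vertices whose left endpoint is at least that of $u$.

The sets $A$ and $B$ are disjoint and have no edge between them, so one has fewer than $h$ elements. If $|A|<h$, then $v$ occurs in the first sequence and $u$ has no neighbour before it. If $|B|<h$, the symmetric statement holds in the second sequence.

Let $X$ be the set of vertices occurring in more than $L^5$ sequences. By (5), $|X|\le10n/L^3$. Delete $X$ from every sequence and cut what remains into consecutive blocks of size $s$. The graph fits the resulting scheme. ∎

**Lemma 7.** The probability that $G(n,p)$ fits some scheme is at most $e^{-nL^2}$.

*Proof.* There are at most $(en/s)^s$ sets of size at most $s$, and a list has at most $\lceil h/s\rceil$ blocks. So there are at most $(en/s)^{h+s}\le(edL^4)^{2h}$ possible lists. By (5), the number of schemes is $\exp(O(nL^3))$. Fix one scheme.

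*Step 1: many vertices have small weight.* For a vertex $v\notin X$ that lies in no first block, define
$$\operatorname{wt}(v)=\sum_i-\log\bigl(1-q^{|P_i(v)|}\bigr),$$
where the sum is over the lists containing $v$. The contribution of one list to the total weight is at most
$$s\sum_{j\ge1}-\log(1-q^{sj})\le\Phi,$$
because $-\log(1-q^j)$ decreases with $j$.

Put $\tau=(1-\varepsilon)\Lambda/2$. Call $v$ *light* if it lies outside $X$, lies in no first block, and has weight at most $\tau$. The definition of $b$ gives $2b+2b\Phi/\tau\le(1-L^{-2})n$. Thus the number of light vertices is at least
$$n-|X|-2bs-2b\Phi/\tau\ \ge\ n/L^2-12n/L^3.\tag{6}$$
Choose disjoint sets $V',V''$ of light vertices, each of size at least $n/(5L^2)$.

*Step 2: choosing $U$ and $W$.* Form a set $T$ by including each vertex independently with probability $\eta=L^{-12}$. Call a light vertex $v\in T$ *safe* if
$$|P_i(v)\cap T|\le L^{-6}|P_i(v)|$$
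for all its predecessor sets.

Since $v\notin P_i(v)$, Markov's inequality shows that, given $v\in T$, the vertex $v$ is unsafe with probability at most $L^5\cdot\eta L^6=1/L$. So with probability at least $1-4/L$, at most $\eta|V'|/4$ vertices of $T\cap V'$ are unsafe. By Chebyshev's inequality, $|T\cap V'|\ge\eta|V'|/2$ with probability at least $0.9$. The same statements hold for $V''$.

We can therefore fix $T$ and sets $U\subseteq V'$ and $W\subseteq V''$ of safe vertices with
$$|U|=|W|=m:=\lceil n/L^{15}\rceil.$$
These choices depend only on the scheme.

*Step 3: applying Lemma 5.* Take
$$Z=V\setminus T,\qquad D_v=\bigcup_i\bigl(P_i(v)\setminus T\bigr),\qquad K=hL^5.$$
Each vertex occurs in at most $L^5$ lists, each of size at most $h$. So both conditions involving $K$ hold.

Let $E(x,v)$ be the event that $x$ has a neighbour in $P_i(v)\setminus T$ for every list $i$ containing $v$. Harris's inequality and the concavity of $t\mapsto1-q^t$ give
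$$\Pr(E(x,v))\ge\prod_i(1-L^{-6})\bigl(1-q^{|P_i(v)|}\bigr)\ge\tfrac12e^{-\tau}=:\rho.$$
If $uw$ is a non-edge for which $E(u,w)$ and $E(w,u)$ both hold, then the graph does not fit the scheme.

By the definition of $\Lambda$ and the bound $\Lambda\ge L/10$,
$$\mu:=\min\{qd\rho,\ qn\rho^2\}\ge\tfrac14d^{\varepsilon/20}.$$
In particular $m\rho\ge d\rho/L^{15}\ge64$. Also $K\le5L^6/p$ and
$$\log K\le K\rho+\log(1/\rho)\le K\rho+L+1.$$
Hence $\kappa=O(L^6\max\{\rho/p,1\})$. It follows that both terms of (4) are at most $\exp(-\Omega(n\mu/L^{36}))$.

Summing over all schemes, the required probability is at most
$$\exp\bigl(O(nL^3)-\Omega(nd^{\varepsilon/20}/L^{36})\bigr)\le e^{-nL^2}$$
for large $d$. ∎

### 3.3. Proof of Proposition 4

In $G(n,p)$, two given disjoint $h$-sets have no edge between them with probability at most $e^{-ph^2/2}$. Since $en/h\le d/e$ and $ph\ge4L$, the probability that such a pair of sets exists is at most
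$$(en/h)^{2h}e^{-ph^2/2}\le e^{-2h}=o(1).\tag{7}$$
Here we used $h\ge4n(\log d)/d\ge4\log n$. Lemmas 6 and 7 now give (3).

For fixed $d$, generate the random regular graph by the pairing model, which is simple with probability bounded away from zero [5]. Given disjoint $h$-sets $A$ and $B$, expose the partners of the points of $A$ one at a time. This takes at least $dh/2$ steps. Until $B$ is hit, each step hits it with probability at least $h/n$. So there is no edge between $A$ and $B$ with probability at most $e^{-ph^2/2}$, and (7) applies again.

The same model shows that there are $\Theta_d\bigl((dn/e)^{dn/2}/(d!)^n\bigr)$ labelled $d$-regular graphs. Consequently, for large $n$,
$$\Pr\bigl(G(n,d/n)\text{ is }d\text{-regular}\bigr)=\Theta_d\bigl((d^de^{-d}/d!)^n\bigr)\ge e^{-nL}.$$
Conditioned on this event, the graph is a uniformly random $d$-regular graph. By Lemma 7 it fits a scheme with probability at most $e^{nL-nL^2}=o(1)$. Lemma 6 completes the proof. ∎

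## 4. The matching upper bound

**Proposition 8.** Fix $p_0<1$ and $\varepsilon\in(0,1)$. If $n^{-1/2}\le p\le p_0$, then whp
$$\operatorname{box}(G(n,p))\le\frac{(1+O(\log^{-2}n))\,n}{2+4\Phi/((1+2\varepsilon)\log n)}.$$

In this section implied constants may depend on $p_0$ and $\varepsilon$. We build interval supergraphs from pairs of sequences.

**Lemma 9.** Let $(\alpha_0,\ldots,\alpha_\ell)$ and $(\beta_0,\ldots,\beta_\ell)$ be sequences of vertices of $G$, in which some positions may be empty. Suppose all the vertices are distinct and there is no edge between the two sequences. Then there is an interval supergraph that separates each $\alpha_j$ from every vertex that is distinct from and non-adjacent to all of $\alpha_0,\ldots,\alpha_j$, and does the same for each $\beta_j$.

*Proof.* Place $\alpha_j$ at the point $j$, place $\beta_j$ at $2\ell+2-j$, and place all other vertices at $\ell+1$. Give each vertex the smallest interval containing its own point and the points of those neighbours that are farther from $\ell+1$ than it is.

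Adjacent vertices receive intersecting intervals. The interval of $\alpha_j$ has right endpoint $j$. A vertex that is distinct from and non-adjacent to $\alpha_0,\ldots,\alpha_j$ has left endpoint greater than $j$. The other sequence is symmetric. ∎

In particular, $\alpha_0$ and $\beta_0$ are separated from all their non-neighbours. The rest of this section proves Proposition 8.

### 4.1. Parameters

For constants $C>0$ and $\delta\in(0,1)$, put
$$\ell=\lceil C/p\rceil,\qquad f(j)=-\log\bigl(1-(1-\delta)q^j\bigr).$$
By (1) and (2), for every positive integer $A$,
$$\sum_{j=1}^{\ell}f(j)=\sum_{a\ge1}(1-\delta)^a(1-q^{a\ell})\frac{q^a}{a(1-q^a)}\ge(1-\delta)^A(1-e^{-C})(1-1/A)\,\Phi.$$
We can thus fix $C$ and $\delta$, depending only on $\varepsilon$, so that
$$\sum_{j=1}^\ell f(j)\ge(1-\varepsilon/4)\Phi.\tag{8}$$

Set
$$\xi=\log^{-2}n,\qquad k=\lceil\log^6n\rceil,\qquad r=\left\lceil\frac{(1+\varepsilon)\ell\log n}{2\Phi}\right\rceil,\qquad g=\left\lceil\frac n{2k(r+\ell)}\right\rceil,\qquad b=rgk.$$
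Then $r=\Theta(\log n)$, and $g\ge n^{0.4}$ for large $n$. Also $\theta:=q^{\ell+1}$ is bounded away from zero.

By monotonicity it suffices to bound the boxicity of $G=G(n',p)$, where $n'=2gk(r+\ell)\in[n,2n]$.

### 4.2. A balanced family of batches

This step does not depend on the edges of $G$. Divide the vertices into $b$ *left heads*, $b$ *right heads*, $\ell$ *left columns* and $\ell$ *right columns*. Each column has $gk$ vertices, and the columns on each side are numbered $1,\ldots,\ell$.

There are $r$ rounds, $t=0,\ldots,r-1$. In round $t$, column $c$ has the *level* $j\in\{1,\ldots,\ell\}$ given by
$$j\equiv c+\lfloor t\ell/r\rfloor\pmod\ell.$$
In each round, split every column into $g$ numbered parts of size $k$, and form $g$ *batches*. The $a$-th batch of the round consists of disjoint $k$-sets
$$A_0,\ldots,A_\ell,\ B_0,\ldots,B_\ell.$$
For $j\ge1$, the sets $A_j$ and $B_j$ are the $a$-th parts of the left and right columns of level $j$. The sets $A_0$ and $B_0$ consist of previously unused left and right heads. Every head lies in one batch, and every other vertex lies in one batch per round.

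If all splittings are independent and uniform, two given vertices share a batch in a given round with probability at most $1/g$. Since $(2n)^2(r/g)^6=o(1)$, we can fix the splittings so that **any two vertices share at most five batches**.

The points $t\ell/r$ are equally spaced on a circle of length $\ell$. So each column has level at most $j$ in at least $jr/\ell-1$ rounds. Since $f$ is positive and decreasing, summation by parts gives, for every non-head $v$,
$$\sum_{t=0}^{r-1}f(\text{level of }v\text{ in round }t)\ \ge\ \frac r\ell\sum_{j=1}^\ell f(j)-f(1)\ \ge\ \left(\frac12+\frac\varepsilon4\right)\log n-O(1).\tag{9}$$
The last step uses (8) and $f(1)\le\log(1/\delta)$.

### 4.3. Random sequences within a batch

Each batch will produce $k$ pairs of sequences for Lemma 9. Different batches use independent random choices.

Order each $B_j$ uniformly and independently. For $1\le i\le k$, let the right sequence $R_i$ consist of the $i$-th elements of $B_0,\ldots,B_\ell$. Let $H_j$ be the bipartite graph between $A_j$ and $\{1,\ldots,k\}$ in which $x$ is joined to $i$ if $x$ has no neighbour in $R_i$.

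Call a non-negative sequence $(x_0,\ldots,x_\ell)$ *small* if, for all $j\le\ell$,
$$x_j\le p+\xi\qquad\text{and}\qquad\sum_{a<j}x_a\le pj+\xi.$$
Call the batch *typical* if both of the following hold.

1. All degrees in all the graphs $H_j$ lie between $(1-\xi)\theta k$ and $(1+\xi)\theta k$.
2. For every vertex $u$ outside the batch and every $i$, the two sequences
$$\left(\frac{|N_G(u)\cap N_{H_j}(i)|}{\theta k}\right)_{j=0}^{\ell}\qquad\text{and}\qquad\left(\frac{|N_G(u)\cap B_j|}{k}\right)_{j=0}^{\ell}$$
are small.

Fix the orderings and let $G$ be random. The degrees in condition 1 have distribution $\operatorname{Bin}(k,\theta)$. In condition 2, a sum of $j$ numerators has distribution $\operatorname{Bin}(jk,p\theta)$ for the first sequence and $\operatorname{Bin}(jk,p)$ for the second. All these variables have mean $O(k)$, and a violation requires a deviation of $\Omega(\xi k)$. Chernoff's inequality and a union bound show that the batch is atypical with probability $\exp(-\Omega(\log^2n))$.

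By Markov's inequality, $G$ whp has the following property.

**(G1)** Every batch is typical with probability at least $1-1/n$ over its random orderings.

By (P1) and a union bound, $G$ whp also has the following property.

**(G2)** Every vertex set $S$ spans at most $3|S|(p|S|+\log n)$ edges.

From now on, fix a graph $G$ satisfying (G1) and (G2).

In an atypical batch, leave all left sequences empty. In a typical batch, use König's theorem to colour the edges of each $H_j$ properly with
$$M=\lfloor(1+\xi)\theta k\rfloor\ge\theta k$$
colours. Independently for each $j$, choose a uniformly random colour. This gives a matching that contains each edge of $H_j$ with probability exactly $1/M$. Put the vertex matched to $i$, if there is one, in position $j$ of the $i$-th left sequence.

There is no edge between this sequence and $R_i$. Lemma 9 therefore gives $k$ interval supergraphs per batch, and $b$ in total.

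**Claim.** Suppose $v$ has level $j\ge1$ in a batch, and $u$ is a non-neighbour of $v$ outside that batch. For large $n$, the batch separates $uv$ with probability at least $(1-\delta)q^j$.

*Proof.* The function $\psi(x)=-x^{-1}\log(1-x)$, with $\psi(0)=1$, is increasing and uniformly continuous on $[0,(1+p_0)/2]$. Since $p\ell=O(1)$, every small sequence satisfies
$$\prod_{a<j}(1-x_a)\ge\exp\bigl(-\psi(p+\xi)(pj+\xi)\bigr)=(1-o(1))q^j,\tag{10}$$
uniformly in $j\le\ell$.

If $v\in B_j$, its predecessors are independent uniform elements of $B_0,\ldots,B_{j-1}$. The second sequence in condition 2 does not depend on the orderings, so it is small by (G1). By (10), $u$ is adjacent to no predecessor of $v$ with probability at least $(1-o(1))q^j$.

If $v\in A_j$, condition on orderings that make the batch typical. Then $v$ is placed in a left sequence with probability $\deg_{H_j}(v)/M\ge1-2\xi$. Given that it is placed in sequence $i$, the earlier positions are filled independently. Position $a$ holds a neighbour of $u$ with probability
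$$\frac{|N_G(u)\cap N_{H_a}(i)|}{M}\le\frac{|N_G(u)\cap N_{H_a}(i)|}{\theta k}.$$
So (10) applies again.

In both cases, Lemma 9 and (G1) give separation with probability at least $(1-o(1))q^j$. ∎

### 4.4. The remaining non-edges

Let $u,v$ be non-adjacent non-heads. Apply the Claim to every batch containing exactly one of them. A batch in which that vertex has level $j$ fails to separate $uv$ with probability at most $e^{-f(j)}$.

The batches are independent, and at most five contain both vertices. So (9) gives
$$\Pr(uv\text{ is not separated})=O(n^{-1-\varepsilon/2}).$$

Every right head is placed in position $0$ of a sequence. A left head is unplaced with probability at most $2\xi+1/n$. By Markov's inequality, some outcome has $O(\xi b)$ unplaced heads and $O(n^{1-\varepsilon/2})$ unseparated non-edges between non-heads. Fix such an outcome.

Placed heads are separated from all their non-neighbours. For each unplaced head, one further application of Lemma 9 achieves the same.

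Let $Y$ be the set of ends of the non-edges that remain, so $|Y|=O(n^{1-\varepsilon/2})$. By (G2), $G[Y]$ has degeneracy at most $6(p|Y|+\log n)$. By (B2), its non-edges can be separated with
$$O\bigl((dn^{-\varepsilon/2}+\log n)\log n\bigr)=O(\xi b)$$
further interval supergraphs. Here we used $b\ge n/(2+2\ell)=\Omega(d)$ and $d\ge\sqrt n$.

Thus $\operatorname{box}(G)\le(1+O(\xi))b$. Finally, for large $n$,
$$b\le\frac n{2+2\ell/r}+rk,\qquad rk=O(\xi b),\qquad \frac\ell r\ge\frac{2\Phi}{(1+2\varepsilon)\log n}.$$
This proves Proposition 8. ∎

## 5. Proofs of Theorems 1 and 2

We first treat the two extremes of the density range. The decomposition by degree in the next proof follows Gao and Kumar [10].

**Lemma 10.** If $d\ge2$, then whp every subgraph of $G=G(n,p)$ has boxicity $O(d\log d)$.

*Proof.* If $d\ge\log n$, then whp $\Delta(G)\le6d$ by (P1), and (B3) applies.

Suppose $d<\log n$. Let $X$ be the set of vertices of degree greater than $100d$, and let $F$ be the spanning subgraph formed by the edges meeting $X$. Put $t=2\lceil\log n/(4\log d)\rceil$, so that $\sqrt n\le d^t\le d^2\sqrt n$. Whp both of the following hold.

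1. No path of $G$ on at most $t$ vertices has two chords. Indeed, the expected number of such paths is at most $\sum_{j\le t}j^4n^jp^{j+1}\le t^5d^{t+1}/n=o(1)$.
2. No path of $G$ on $t$ vertices contains $t/2$ vertices that each have at least $98d$ neighbours off the path. By (P1), the expected number is at most $n(2d\cdot2^{-49d})^t\le nd^{-4t}=o(1)$.

A $t$-vertex path in $F$ would contain at least $t/2$ vertices of $X$. By statement 1, each has at most three neighbours on the path, contradicting statement 2. So every path of $F$ has fewer than $t$ vertices.

A connected graph with two cycles contains a theta graph, two cycles sharing one vertex, or two disjoint cycles joined by a path. Each of these is a path with two chords. By statement 1, every component of $F$ therefore has at most one cycle. In particular, $F$ is outerplanar.

Let $G'$ be a subgraph of $G$, which we may assume is spanning. By (B3), its non-edges avoiding $X$ can be separated with $O(d\log d)$ interval supergraphs. Its non-edges meeting $X$ are exactly the non-edges of the graph obtained from $G'\cap F$ by making $V\setminus X$ a clique. That supergraph of $G'$ has boxicity at most $4$, by (B1) and (B4). ∎

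**Lemma 11.** If $q\le2n^{-0.9}$ and $n^2q\to\infty$, then whp $\operatorname{box}(G(n,p))=\Theta(\min\{n,n^2q\})$. If also $nq\to\infty$, then whp the boxicity is $(1/2-o(1))n$.

*Proof.* Let $H$ be the complement of $G$. Write $c(H)$ for its number of $4$-cycles and $\operatorname{vc}(H)$ for its vertex cover number. Take an optimal box representation of $G$, and delete one vertex from each $4$-cycle of $H$.

In each coordinate, choose a remaining vertex $a$ with least right endpoint and a remaining vertex $a'$ with greatest left endpoint. Suppose the interval of a remaining vertex $x$ lies strictly left of that of a remaining vertex $y$, with $x,y\notin\{a,a'\}$. Then $a,y,x,a'$ form a $4$-cycle of $H$, which is impossible.

So the chosen and deleted vertices together cover all edges of $H$. With (B1), this gives
$$\tfrac12\bigl(\operatorname{vc}(H)-c(H)\bigr)\le\operatorname{box}(G)\le\min\{n/2,\ |E(H)|\}.$$

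We have $\mathbb Ec(H)\le(nq)^4=o(\min\{n,n^2q\})$, and whp $|E(H)|\le n^2q$. For $q\le1/n$, the standard second moment calculation shows that $H$ whp has $\Omega(n^2q)$ isolated edges. Since the vertex cover number is monotone, whp $\operatorname{vc}(H)=\Omega(\min\{n,n^2q\})$ throughout the range. This proves the first assertion.

If $nq\to\infty$ and $\gamma>0$ is fixed, then $H$ has an independent set of size at least $\gamma n$ with probability at most $2^n\exp(-\Omega(\gamma^2n^2q))=o(1)$. So whp $\operatorname{vc}(H)=n-o(n)$, which proves the second assertion. ∎

By passing to subsequences, we may treat the ranges of $p$ below separately.

**Proof of Theorem 1.** In the range of (a), $\Lambda=\log n+O(1)$ and $L\ge\frac12\log n$. Since $\Phi\ge1-p_0$, we have $\log^{-2}n=o(\Phi/\log n)$. The factors $1+O(\log^{-2}n)$ in Propositions 4 and 8 can therefore be absorbed into the coefficient of $\Phi/\log n$. As $\varepsilon$ is arbitrary, (a) follows.

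For $p\le1/2$, part (b) follows from (a), because (2) gives
$$2+\frac{4\Phi}{\log n}=(1+o(1))\left(2+\frac{2\pi^2}{3p\log n}\right).$$
Indeed, this follows from the limit in (2) if $p\to0$, and both sides are $2+o(1)$ if $p$ is bounded away from zero.

For $p>1/2$, we must show that the boxicity is $(1/2-o(1))n$. If $q\le2n^{-0.9}$, this is Lemma 11. Otherwise $q\ge d^{-0.9}$, $\Phi=O(1)$ and $\Lambda\to\infty$, so it follows from Proposition 4 and (B1). ∎

**Proof of Theorem 2.** For $d\le\sqrt n$ we have
$$\Lambda=2L+o(1),\qquad \Phi=(\pi^2/6+o(1))/p,\qquad pL=o(1).$$
The right side of (3) is therefore
$$(1-L^{-2})(1-\varepsilon)(1+o(1))\,\frac3{\pi^2}\,d\log d.$$
This proves (a), for both models.

For $2\le d\le\sqrt n$, the upper bound in (b) is Lemma 10. The lower bound follows from (a) when $d\ge d_0$, and from the trivial bound $\operatorname{box}\ge1$ for non-complete graphs when $d<d_0$. The same argument, with (B3) in place of Lemma 10, handles regular graphs.

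For $d>\sqrt n$, use Theorem 1(b) if $q>2n^{-0.9}$, and Lemma 11 otherwise. ∎

## 6. Proof of Theorem 3

Let $\mathcal P$ be a bipartite poset with upper level $V_1$ and lower level $V_2$. Let $C(\mathcal P)$ be its comparability graph with both levels turned into cliques. We use the standard relation
$$\operatorname{box}(C(\mathcal P))\le\dim\mathcal P\le\operatorname{box}(C(\mathcal P))+2,\tag{11}$$
whose proof we include.

Given a linear extension with position function $\sigma$, assign $[0,\sigma(x)]$ to $x\in V_1$ and $[\sigma(y),|\mathcal P|+1]$ to $y\in V_2$. This separates $xy$ exactly when $x$ precedes $y$, which proves the first inequality.

Conversely, in an interval supergraph of $C(\mathcal P)$, the intervals of each level have a common point. After a reflection, every separated pair therefore has its $V_1$-interval on the left. Order the elements using right endpoints for $V_1$ and left endpoints for $V_2$, with $V_2$ first in ties. This is a linear extension that puts $x\in V_1$ before $y\in V_2$ whenever $xy$ is separated. Two more extensions, both with $V_2$ before $V_1$ and with opposite orders inside each level, complete a realizer. This proves (11).

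For even $n$, let $C(n,p)=C(\mathcal P(n/2,p))$. It consists of two cliques $V_1,V_2$ of size $n/2$, with independent random edges between them. We check that Propositions 4 and 8 hold for $C(n,p)$.

*Lower bound.* Reflect each coordinate as above. In Lemma 6, take the first sequence and the set $A$ inside $V_1$, and the second sequence and the set $B$ inside $V_2$. The proof then needs an edge only between $h$-sets on opposite sides, and (7) provides this. The resulting scheme has $b$ lists inside each side.

For such a scheme, the count (6), applied to each side separately, gives at least
$$n/2-|X|-bs-b\Phi/\tau\ge n/(5L^2)$$
light vertices on that side. Take $V'\subseteq V_1$ and $V''\subseteq V_2$. Each $D_v$ lies on the same side as $v$. Hence all pairs used in Lemma 5 join opposite sides, and are independent random edges. The rest of the proof is unchanged.

*Upper bound.* Put the left heads and columns in $V_1$, and the right heads and columns in $V_2$. In condition 2 of Section 4.3, require the first sequence to be small only for $u\in V_2$, and the second only for $u\in V_1$. All pairs involved in typicality then join opposite sides. These are also the only cases needed in the Claim, since every non-edge joins opposite sides.

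In (G2), count only edges between the sides. In Section 4.4, apply (B2) to the bipartite graph of these edges on $Y$, and then apply (B4). This doubles only an $O(\xi b)$ error term.

Now apply both propositions to $C(2n,p)$, as in the proof of Theorem 1(a). For $n^{-1/2}\le p\le p_0$, (11) gives whp
$$\dim\mathcal P(n,p)=\frac{2n}{2+(4+o(1))\Phi/\log(2n)}+O(1)=\frac n{1+(2+o(1))\Phi/\log n}.$$

For $2\le d\le\sqrt n$, Proposition 4 for $C(2n,p)$ gives the lower bound $\Omega(d\log d)$ when $d$ is large. The bound is trivial for bounded $d$.

For the upper bound, regard the comparability graph of $\mathcal P(n,p)$ as a subgraph of $G(2n,p)$. By Lemma 10 it whp has boxicity $O(d\log d)$. Then (B4) and (11) give $\dim\mathcal P(n,p)=O(d\log d)$. ∎
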